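\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks,unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Db}{\overline D}

\title[A short proof of the entropy quotient theorem]{A short proof of the exponential entropy quotient theorem over \(\mathbb F_2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Park proved that every random vector \(X\) in \(\mathbb F_2^m\) has a quotient \(Z\), by a subspace of dimension at most \(2^{320(1+\varepsilon)/\varepsilon}H(X)\), for which \(H(Z)\le(1+\varepsilon)(H(Z+Z')-H(Z))\), where \(Z'\) is an independent copy. We give a short proof, with 32 in place of 320, from the basic properties of Shannon entropy. It needs no local-to-global argument and does not assume the entropic Marton theorem. One four-sample inequality is used twice: first to replace an arbitrary noise variable by a subspace, and then to obtain a recursion for the best constant in a penalized doubling inequality. As a supplement, we feed the theorem back into this recursion and show that the optimal dimension coefficient has order \(\varepsilon4^{1/\varepsilon}\).
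\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, vector spaces are finite and defined over \(\mathbb F_2\), and \(H\) is Shannon entropy to base two. The projection with kernel \(G\) is denoted by \(q_G\). The entropy increment of a law \(X\) is
\[
 D(X)=H(X+X')-H(X),
\]
where \(X'\) is an independent copy of \(X\). Our purpose is to give a short, self-contained proof of the following theorem, which Park \cite[Theorem 1.1]{Park} established with the constant 320.

\begin{theorem}[Exponential entropy quotient]\label{thm:main}
Let \(\varepsilon>0\), and let \(X\) be a law on \(\mathbb F_2^m\). Some subspace \(G\) satisfies both
\begin{equation}\label{eq:dim}
 \dim G\le2^{32(1+\varepsilon)/\varepsilon}H(X)
\end{equation}
and
\begin{equation}\label{eq:main}
 H(q_GX)\le(1+\varepsilon)D(q_GX)\le(1+\varepsilon)D(X).
\end{equation}
\end{theorem}

The proof is complete at the end of Section~\ref{sec:mainproof}. The remainder of the paper concerns the infimum \(C(\varepsilon)\) of the coefficients of \(H(X)\) that can be used in \eqref{eq:dim}. Park showed that \(\liminf_{\varepsilon\downarrow0}\varepsilon\log_2C(\varepsilon)\ge2\), and asked for the true leading constant \cite[Proposition 9.3 and Section 10]{Park}. It is two: Proposition~\ref{prop:sharp} gives
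\[
 C(\varepsilon)=\Theta\bigl(\varepsilon4^{1/\varepsilon}\bigr)\qquad(\varepsilon\downarrow0).
\]

\subsection{Context}

A bound of exponential type was conjectured by Abbe, Sandon, Shashkov, and Viazovska \cite[Conjecture 7.1]{ASSV}. Cohen and Zakharov \cite[Theorem 1.2]{CZ} obtained almost-additivity in a quotient with the coefficient \(\exp(O(\varepsilon^{-1}\log(1/\varepsilon)))\), and Park removed the logarithm. Both proofs invoke the entropic Marton, or polynomial Freiman--Ruzsa, theorem of Gowers, Green, Manners, and Tao \cite{GGMT}. That theorem supplies a subspace for each pair of conditional laws. The subspaces are then merged by a local-to-global sampling argument, which rests on an inequality for nested subspaces.

\subsection{Penalized entropy and the proof mechanism}

For \(\lambda>0\), define the penalized entropy
\[
 g_\lambda(X)=\min_W\bigl\{H(q_WX)+\lambda\dim W\bigr\},
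\]
where \(W\) ranges over all subspaces. Theorem~\ref{thm:main} follows by applying the next estimate in a minimizing quotient.

\begin{theorem}[Penalized doubling]\label{thm:doubling}
For \(0<\lambda<1\) and every law \(X\),
\[
 H(X+X')\ge\left(2-\frac{32}{\log_2(1/\lambda)}\right)g_\lambda(X).
\]
\end{theorem}

Park's rigidity theorem \cite[Theorem 1.2]{Park} treats the laws with \(g_\lambda(X)=H(X)\), which he calls \(\lambda\)-sparse. Like him, we work with weighted families of laws. Three changes shorten the argument.

First, we impose no sparsity hypothesis and study the best constant in the penalized inequality. An inequality valid for all families is valid in every quotient, and this controls the convolution family in one line, namely \eqref{eq:self}. That line replaces the common variational quotient of \cite[Section 4]{Park}.

Second, we test a whole family against one noise law at a time, through Lemma~\ref{lem:noise}. Each noise law gives an upper bound for the same number \(g_\lambda\). These bounds can be averaged, so the subspaces behind them never have to be compared or merged. This removes the nested-subspace and local-to-global estimates of \cite[Sections 3 and 5]{Park}.

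Third, the four-sample inequality needed for the recursion also contracts the mean increment by the factor \(6/7\). This proves Lemma~\ref{lem:noise} directly, so the entropic Marton theorem need not be imported.

\subsection{Relation to the earlier proofs}

Weighted families, their closure under posterior conditioning, and the minimization defining \(g_\lambda\) are taken from \cite{Park}. So is the plan of increasing a defect by a multiple of its square when \(\lambda\) is multiplied by a constant. The passage to a sum and a posterior is Ar{\i}kan's polarization step \cite{Arikan}.

The four-sample inequality is not new. It combines the fibring identity and the endgame of \cite{GGMT}, which uses Tao's entropic Balog--Szemer\'edi--Gowers argument \cite{Tao}. It is the joint content of \cite[Lemmas 6.1--6.3]{Park}; see also \cite[Section 3]{CZ}. We prove it in a single calculation.

Lemma~\ref{lem:noise} is a form of the entropic Marton theorem, close to the formulation by test functionals given by Liao \cite[Section 3]{Liao}. Its proof uses the sum, fibre, and endgame moves of \cite{GGMT}. With families, their case analysis becomes one weighted average. None of these earlier results is assumed below.

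\section{Weighted families and penalized entropy}\label{sec:tools}

\subsection{Families and increments}

A family \(\cP=(P_i,a_i)\) is a finite list of laws \(P_i\) on one vector space, together with a probability vector \((a_i)\). It is realized by a pair \((J,X)\) in which \(J=i\) has probability \(a_i\), and \(X\) has law \(P_i\) given \(J=i\). A law is a family with one component. Quotients \(q_W\cP\) are taken componentwise. If \(\cY=(Y_j,b_j)\) is a family on the same space, then \(\cP*\cY\) consists of the convolutions \(P_i*Y_j\) with weights \(a_ib_j\). Put
\[
\begin{aligned}
 h(\cP)&=\sum_ia_iH(P_i),&\qquad \Delta(\cP;\cY)&=h(\cP*\cY)-h(\cY),\\
 D(\cP)&=\Delta(\cP;\cP),& \Db(\cP)&=\sum_ia_iD(P_i).
\end{aligned}
\]
Thus \(D(\cP)\) uses two independently chosen components, while \(\Db(\cP)\) uses the same component twice. Note that \(\Delta(\cP;\cY)=\sum_jb_j\Delta(\cP;Y_j)\).

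For independent realizations \((J,X)\) of \(\cP\) and \((J',Y)\) of \(\cY\), we have \(\Delta(\cP;\cY)=I(X;X+Y\mid J,J')\). By data processing, for every family \(\cZ\) and subspace \(W\),
\begin{equation}\label{eq:dp}
 0\le\Delta(\cP;\cY*\cZ)\le\Delta(\cP;\cY),\qquad
 \Delta(q_W\cP;q_W\cY)\le\Delta(\cP;\cY).
\end{equation}

\subsection{Minimizing quotients}

Set
\[
 g_\lambda(\cP)=\min_W\bigl\{h(q_W\cP)+\lambda\dim W\bigr\}.
\]
This is nondecreasing in \(\lambda\), and \(0\le g_\lambda(\cP)\le h(\cP)\). Dimensions of kernels add under successive quotients, so
\begin{equation}\label{eq:tower}
 g_\lambda(\cP)\le g_\lambda(q_W\cP)+\lambda\dim W
 \quad\text{for every }W.
\end{equation}
If \(G\) attains the minimum defining \(g_\lambda(\cP)\), these facts give
\begin{equation}\label{eq:min}
 \dim G\le h(\cP)/\lambda,\qquad g_\lambda(q_G\cP)=h(q_G\cP).
\end{equation}

\subsection{Posterior conditioning}

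Let \((J_1,X_1)\) and \((J_2,X_2)\) be independent realizations of \(\cP\). The posterior family \(\operatorname{Post}(\cP)\) is the family realized by \(X_1\) with the finer index \((J_1,J_2,X_1+X_2)\).

\begin{lemma}[Cost of conditioning]\label{lem:post}
Let \(\cQ=\operatorname{Post}(\cP)\). For every family \(\cZ\) and every \(\lambda>0\),
\[
 h(\cQ)=h(\cP)-D(\cP),\qquad
 h(\cZ*\cQ)\le h(\cZ*\cP),\qquad
 g_\lambda(\cQ)\ge g_\lambda(\cP)-D(\cP).
\]
\end{lemma}

\begin{proof}
The chain rule gives \(h(\cP*\cP)+h(\cQ)=H(X_1,X_2\mid J_1,J_2)=2h(\cP)\), which is the first claim. The second holds because refining the index cannot increase conditional entropy. The same principle, applied to the entropy of \(X_1\) given \(q_WX_1\), yields
\[
 h(\cQ)-h(q_W\cQ)\le h(\cP)-h(q_W\cP).
\]
Hence \(h(q_W\cQ)\ge h(q_W\cP)-D(\cP)\) for every \(W\), and the third claim follows.
\end{proof}

\section{A four-sample inequality}\label{sec:four}

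\begin{lemma}[Four-sample inequality]\label{lem:four}
For a family \(\cP\), put \(\cR=\cP*\cP\), \(\cQ=\operatorname{Post}(\cP)\), and \(\cK=\cQ*\cQ\). Then
\begin{equation}\label{eq:fourh}
 h(\cR*\cR)+h(\cK)+\tfrac13\Db(\cK)\le2h(\cR).
\end{equation}
Equivalently,
\begin{equation}\label{eq:fourD}
 3D(\cR)+3D(\cQ)+\Db(\cK)\le6D(\cP).
\end{equation}
\end{lemma}

\begin{proof}
Take independent realizations \((J_r,X_r)\) of \(\cP\), for \(1\le r\le4\), and set
\[
\begin{gathered}
 T=(J_1,J_2,J_3,J_4,\;X_1+X_2+X_3+X_4),\\
 A=X_1+X_2,\qquad B=X_1+X_3,\qquad C=A+B=X_2+X_3.
\end{gathered}
\]
Symmetry among the four pairs, and the chain rule for \((X_1+X_2,X_3+X_4)\) given the indices, show that
\[
 a:=H(A\mid T)=H(B\mid T)=H(C\mid T)=2h(\cR)-h(\cR*\cR).
\]
Knowing \((B,T)\) is the same as knowing \((J_1,J_3,X_1+X_3)\) and \((J_2,J_4,X_2+X_4)\). With these as indices, \(X_1\) and \(X_2\) are independent realizations of \(\cQ\). Therefore \(A\), with index \((B,T)\), realizes \(\cK\).

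Let \(A'\) be a conditionally independent copy of \(A\) given \((B,T)\), and let \(C'=A'+B\). The variable \(A+A'=C+C'\) is determined by either of the pairs \((A,A')\) and \((C,C')\), and the two pairs together determine \((A,A',B)\). By submodularity,
\[
 H(A+A'\mid T)+H(A,A',B\mid T)\le H(A,A'\mid T)+H(C,C'\mid T)\le4a.
\]
On the left side,
\[
 H(A+A'\mid T)\ge H(A+A'\mid B,T)=h(\cK)+\Db(\cK),\qquad
 H(A,A',B\mid T)=a+2h(\cK).
\]
Thus \(3h(\cK)+\Db(\cK)\le3a\), which is \eqref{eq:fourh}. To obtain \eqref{eq:fourD}, subtract the identity \(h(\cR)+h(\cQ)=2h(\cP)\) from \eqref{eq:fourh} and multiply by three.
\end{proof}

\section{From noise to subspaces}\label{sec:noise}

If \(Y\) is uniform on a coset of \(W\), then \(\Delta(\cP;Y)=h(q_W\cP)\) and \(H(Y)=\dim W\). So \(g_\lambda(\cP)\) is the least value of \(\Delta(\cP;Y)+\lambda H(Y)\) over such laws. The next lemma allows arbitrary noise, at a cost proportional to its increment.

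\begin{lemma}[Noise comparison]\label{lem:noise}
For \(0<\lambda\le1\) and families \(\cP,\cY\) on one space,
\begin{equation}\label{eq:noise}
 g_\lambda(\cP)\le\Delta(\cP;\cY)+\lambda h(\cY)+5D(\cY).
\end{equation}
\end{lemma}

\begin{proof}
Fix \(\cP\) and a number \(\gamma<g_\lambda(\cP)\), and write
\[
 \tau(\cY)=\Delta(\cP;\cY)+\lambda h(\cY)=h(\cP*\cY)-(1-\lambda)h(\cY).
\]
This is nonnegative, and is the weighted mean of its values on the components of \(\cY\). Call \(M\ge0\) admissible if
\begin{equation}\label{eq:adm}
 \gamma\le\tau(\cY)+MD(\cY)\quad\text{for every family }\cY.
\end{equation}

We first show that some \(M\), possibly depending on all the fixed data, is admissible. For laws \(\mu,\nu\), let \(\mathsf d(\mu,\nu)=H(\mu*\nu)-\frac12H(\mu)-\frac12H(\nu)\ge0\). Suppose \(\mathsf d(\mu,\nu)=0\), so that \(H(\mu*\nu)=H(\mu)=H(\nu)\). By strict concavity of entropy, the translates of \(\mu\) by points in the support of \(\nu\) all coincide. That support therefore lies in a coset of the subspace \(W\) of translations fixing \(\mu\), and
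\[
 \dim W\ge H(\nu)=H(\mu)=\dim W+H(q_W\mu).
\]
Hence \(\mu\) is uniform on one coset of \(W\), and \(\tau(\mu)\ge g_\lambda(\cP)>\gamma\). It follows that the continuous function \(\mathsf d\) is bounded away from zero on the compact set of pairs \((\mu,\nu)\) with \(\tau(\mu)\le\gamma\). For large \(M\), we thus have \(\gamma\le\tau(\mu)+M\mathsf d(\mu,\nu)\) for all \(\mu,\nu\). Averaging over two independent components of \(\cY\) gives \eqref{eq:adm}.

Next we show that if \(M\) is admissible, then so is \((5+6M)/7\). Given \(\cY\), put \(d=D(\cY)\), \(\cR=\cY*\cY\), \(\cQ=\operatorname{Post}(\cY)\), and \(\cK=\cQ*\cQ\). By \eqref{eq:dp} and Lemma~\ref{lem:post},
\[
\begin{gathered}
 \tau(\cR)\le\tau(\cY)+\lambda d,\qquad
 \tau(\cQ)\le\tau(\cY)+(1-\lambda)d,\\
 \tau(\cK)\le\tau(\cQ)+\lambda D(\cQ)\le\tau(\cY)+2d,
\end{gathered}
\]
where the last step uses \(D(\cQ)\le2d\), from \eqref{eq:fourD}. Apply \eqref{eq:adm} to \(\cR\), to \(\cQ\), and to a random component of \(\cK\), and add the results with weights \(3,3,1\). By \eqref{eq:fourD},
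\[
\begin{aligned}
 7\gamma&\le7\tau(\cY)+5d+M\bigl(3D(\cR)+3D(\cQ)+\Db(\cK)\bigr)\\
 &\le7\tau(\cY)+(5+6M)d,
\end{aligned}
\]
as claimed. The iterates of \(M\mapsto(5+6M)/7\) converge to \(5\), so \(5\) is admissible. Now let \(\gamma\uparrow g_\lambda(\cP)\).
\end{proof}

\section{A scale recursion and logarithmic rigidity}\label{sec:rec}

Let \(c(\lambda)\) be the largest \(c\le2\) such that
\begin{equation}\label{eq:c}
 h(\cP*\cP)\ge c\,g_\lambda(\cP)
\end{equation}
for all families on all spaces, and put \(\delta(\lambda)=2-c(\lambda)\). The inequality holds with \(c=1\), so \(0\le\delta\le1\). Also \(\delta\) is nondecreasing, because \(g_\lambda\) is.

Let \(c=c(\lambda)\). Applying \eqref{eq:c} to \(q_W\cP\) and using \eqref{eq:tower} gives \(h(q_W(\cP*\cP))+c\lambda\dim W\ge c\,g_\lambda(\cP)\) for every \(W\). In other words,
\begin{equation}\label{eq:self}
 g_{c\lambda}(\cP*\cP)\ge c\,g_\lambda(\cP).
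\end{equation}

\begin{lemma}[Scale recursion]\label{lem:rec}
Let \(\lambda>0\), \(c=c(\lambda)\), and \(b\ge0\). Suppose that every family \(\cQ\), with \(\cK=\cQ*\cQ\), satisfies
\begin{equation}\label{eq:b}
 h(\cK)+\tfrac13\Db(\cK)\ge b\,g_\lambda(\cQ).
\end{equation}
Then \(c\,\delta(c\lambda)\ge b\,\delta(\lambda)\).
\end{lemma}

\begin{proof}
Take any family \(\cP\), with \(\cR,\cQ,\cK\) as in Lemma~\ref{lem:four}. Write \(g=g_\lambda(\cP)\) and \(c'=c(c\lambda)\). By \eqref{eq:c}, \eqref{eq:self}, and Lemma~\ref{lem:post},
\[
 h(\cR*\cR)\ge c'g_{c\lambda}(\cR)\ge cc'g,\qquad
 g_\lambda(\cQ)\ge g+h(\cP)-h(\cR)\ge2g-h(\cR).
\]
Substituting these bounds and \eqref{eq:b} into \eqref{eq:fourh} gives \(2h(\cR)\ge cc'g+b(2g-h(\cR))\), that is,
\[
 h(\cP*\cP)\ge\frac{cc'+2b}{2+b}\,g_\lambda(\cP).
\]
The fraction is at most two and does not depend on \(\cP\). By the maximality of \(c\), it is at most \(c\). This rearranges to \(c(2-c')\ge b(2-c)\).
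\end{proof}

\begin{theorem}[Penalized doubling for families]\label{thm:family}
For \(0<\lambda<1\), we have \(\delta(\lambda)\le32/\log_2(1/\lambda)\).
\end{theorem}

\begin{proof}
Let \(\cQ\) be any family, \(\cK=\cQ*\cQ\), and \(c=c(\lambda)\). Apply Lemma~\ref{lem:noise} to \(\cQ\), taking each component of \(\cK\) in turn as the noise, and average:
\[
 g_\lambda(\cQ)\le\Delta(\cQ;\cK)+\lambda h(\cK)+5\Db(\cK).
\]
By \eqref{eq:dp},
\begin{equation}\label{eq:QK}
 \Delta(\cQ;\cK)\le\Delta(\cQ;\cQ)=h(\cK)-h(\cQ)\le h(\cK)-g_\lambda(\cQ).
\end{equation}
Hence \((1+\lambda)h(\cK)+5\Db(\cK)\ge2g_\lambda(\cQ)\). Add \(14-\lambda\) times the inequality \(h(\cK)\ge c\,g_\lambda(\cQ)\) and divide by 15. This gives \eqref{eq:b} with
\[
 b=\frac{2+(14-\lambda)c}{15}=c\left(1+\frac{\delta(\lambda)/c-\lambda}{15}\right).
\]
Since \(c\le2\), Lemma~\ref{lem:rec} yields
\begin{equation}\label{eq:growth}
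 \delta(2\lambda)\ge\delta(\lambda)\left(1+\frac{\delta(\lambda)-2\lambda}{30}\right).
\end{equation}

Write \(\ell=\log_2(1/\lambda)\) and induct on \(\lceil\ell\rceil\). For \(\ell\le32\), the theorem follows from \(\delta\le1\). For \(\ell>32\), we have \(2\lambda\le1/\ell\). If \(\delta(\lambda)>32/\ell\), then \eqref{eq:growth} gives
\[
 \delta(2\lambda)>\frac{32}\ell\left(1+\frac{31}{30\ell}\right)
 \ge\frac{32}\ell\left(1+\frac1{\ell-1}\right)=\frac{32}{\ell-1},
\]
contrary to the induction hypothesis.
\end{proof}

Theorem~\ref{thm:doubling} is the case of a family with one component.

\section{The quotient theorem and its optimal coefficient}\label{sec:quot}

\subsection{The quotient theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\theta=\varepsilon/(1+\varepsilon)\), and choose \(\lambda>0\) with \(\delta(\lambda)\le\theta\). By Theorem~\ref{thm:family}, we may take \(\lambda=2^{-32/\theta}\). Let \(G\) attain \(g_\lambda(X)\), and put \(Z=q_GX\). By \eqref{eq:min}, we have \(\dim G\le H(X)/\lambda\), which is \eqref{eq:dim}, and \(g_\lambda(Z)=H(Z)\). So \eqref{eq:c} gives
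\[
 D(Z)\ge(1-\theta)H(Z)=\frac{H(Z)}{1+\varepsilon}.
\]
Finally, \(D(Z)\le D(X)\) by \eqref{eq:dp}.
\end{proof}

\subsection{A sharper noise comparison}

What follows is a supplement to Theorem~\ref{thm:main}. The main loss in Theorem~\ref{thm:family} comes from the gap between the coefficient \(5\) in \eqref{eq:noise} and the coefficient \(\frac13\) in \eqref{eq:b}. For small \(\lambda\), that theorem can itself be used to close the gap. The argument passes from two summands to many, as in \cite[Corollary 1.4]{CZ} and in the work of Leng and Mili\'cevi\'c \cite[Section 7]{LM}.

\begin{lemma}[Noise comparison at small scales]\label{lem:sharp}
Let \(0<\lambda\le2^{-100}\), \(k=\lfloor\frac1{100}\log_2(1/\lambda)\rfloor\), and \(n=n(\lambda)=2^k\). For every family \(\cP\) and law \(Y\) on one space,
\[
 g_\lambda(\cP)\le\Delta(\cP;Y)+\tfrac13D(Y)+\frac{h(\cP)+H(Y)}n.
\]
\end{lemma}

\begin{proof}
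Put \(\rho=n\lambda\), let \(W\) attain \(g_\rho(Y)\), and write \(Z=q_WY\) and \(\cP'=q_W\cP\). By \eqref{eq:min}, \(\lambda\dim W\le H(Y)/n\) and \(g_\rho(Z)=H(Z)\). Theorem~\ref{thm:family} gives
\[
 \delta(2^j\rho)\le\frac{32}{98k}\le\frac1{3k}\qquad(0\le j<k).
\]
The case \(j=0\) implies \(H(Z)\le2D(Z)\le2D(Y)\). Inequality \eqref{eq:self} remains true with \(g_{2\lambda}\) on the left. Applying it \(k\) times shows that the \(n\)-fold convolution of \(Z\) satisfies
\[
 H(Z^{*n})\ge g_{n\rho}(Z^{*n})\ge n\left(1-\frac1{6k}\right)^kH(Z)\ge\frac56nH(Z).
\]
By \eqref{eq:dp}, each successive convolution of \(\cP'\) with \(Z\) adds at most \(\Delta(Z;\cP')\) to the mean entropy. Therefore
\[
 H(Z^{*n})\le h(\cP'*Z^{*n})\le h(\cP')+n\Delta(Z;\cP').
\]
Since \(\Delta(Z;\cP')=\Delta(\cP';Z)+H(Z)-h(\cP')\), the last two displays give
\[
 h(\cP')\le\Delta(\cP';Z)+\frac{H(Z)}6+\frac{h(\cP')}n
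 \le\Delta(\cP;Y)+\frac{D(Y)}3+\frac{h(\cP)}n.
\]
Now use \(g_\lambda(\cP)\le h(\cP')+\lambda\dim W\).
\end{proof}

\subsection{Matching upper and lower bounds}

\begin{proposition}[Optimal coefficient]\label{prop:sharp}
As \(\varepsilon\downarrow0\), we have \(C(\varepsilon)=\Theta(\varepsilon4^{1/\varepsilon})\).
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:sharp} to a family \(\cQ\) and the components of \(\cK=\cQ*\cQ\), and average. With \eqref{eq:QK} and \(h(\cQ)\le h(\cK)\), this gives
\[
 2g_\lambda(\cQ)\le(1+2/n)h(\cK)+\tfrac13\Db(\cK).
\]
So \eqref{eq:b} holds with \(b=2-4/n(\lambda)\) whenever \(\lambda\le2^{-100}\).

For \(j\ge1\), put \(\lambda_j=j2^{-j}\) and \(t_j=\min\{j,2/\delta(\lambda_j)\}\), with \(2/0=\infty\). We claim that, for large \(j\) and \(n_j=n(\lambda_j)\),
\begin{equation}\label{eq:t}
 t_j-1\ge(1-2/n_j)\,t_{j-1}\ge t_{j-1}-2j/n_j.
\end{equation}
This is clear if \(t_j=j\). Otherwise \(c=c(\lambda_j)=2-2/t_j<2-2/j\), so \(c\lambda_j<\lambda_{j-1}\) and \(\delta(c\lambda_j)\le2/t_{j-1}\). Lemma~\ref{lem:rec} then gives
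\[
 \left(2-\frac2{t_j}\right)\frac2{t_{j-1}}\ge\left(2-\frac4{n_j}\right)\frac2{t_j},
\]
which proves \eqref{eq:t}. The numbers \(n_j\) grow exponentially, so \(\sum j/n_j\) converges. Hence there is an absolute integer \(N\ge0\) with \(t_j\ge j-N\) for all \(j\). With \(\theta=\varepsilon/(1+\varepsilon)\) and \(j=\lceil2/\theta\rceil+N\), we obtain \(\delta(\lambda_j)\le\theta\). Using \(\lambda_j\) in Section~\ref{sec:mainproof} shows that
\[
 C(\varepsilon)\le2^j/j\le2^{N+2}\varepsilon4^{1/\varepsilon}.
\]

For the lower bound we use a biased bit, as in \cite[Proposition 9.3]{Park}; the Bernoulli example also appears in \cite[Section 1]{CZ}. Let \(X\in\mathbb F_2\) equal one with probability \(p=4^{-1/\varepsilon}\). Then \(X+X'\) equals one with probability \(2p(1-p)\), and
\[
 H(X)=p\left(\frac2\varepsilon+\log_2e\right)+O(p^2),\qquad
 H(X)-D(X)=2p+O(p^2/\varepsilon).
\]
It follows that
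\[
 (1+\varepsilon)D(X)-H(X)=\varepsilon p(\log_2e-2)+O(p^2/\varepsilon),
\]
which is negative for small \(\varepsilon\). Thus \eqref{eq:main} forces \(\dim G=1\), and \(C(\varepsilon)\ge1/H(X)=(\frac12+o(1))\varepsilon4^{1/\varepsilon}\).
\end{proof}

\section{Further questions}

Proposition~\ref{prop:sharp} shows that a single biased bit is extremal up to a constant factor. We do not know whether it is asymptotically extremal, and we have not determined \(c(\lambda)\) exactly.

Characteristic two is used in Lemma~\ref{lem:four}, through the identities \(A+B=X_2+X_3\) and \(A+A'=C+C'\). It would be interesting to find one inequality over \(\mathbb F_p\), for odd \(p\), that plays the roles of both \eqref{eq:fourh} and \eqref{eq:fourD}.

\end{document}
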